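\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\vt}{\vartheta}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

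\title{Stability of de Sitter space for\\ Einstein-Yang-Mills-Higgs-Dirac systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that de Sitter space is nonlinearly stable for the Einstein equations with positive cosmological constant coupled to the classical Standard Model, including Higgs mechanism, fermions and Yukawa terms. The result holds for every compact gauge group, in every space dimension $n\geq2$, and to the future for every spatially compact solution with de Sitter asymptotics. It follows from a global existence theorem for large data of long wavelength. That theorem also shows that every closed orientable $3$-manifold carries stable Einstein-Dirac cosmologies which are causally geodesically complete in both time directions.
\end{abstract}

\noindent{\small{\it Mathematics Subject Classification} (2020): 35Q76, 35L45, 53C27, 53C50, 83C05, 83F05}

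\section{Introduction}

Let $\Sigma$ be a closed connected spin manifold of dimension $n\geq2$, let $G$ be a compact Lie group with an invariant inner product on its Lie algebra $\mathfrak g$, and let $P\to\Sigma$ be a principal $G$-bundle. We consider Lorentzian metrics $g$ on $I\times\Sigma$, with $I$ an interval, whose slices $\{t\}\times\Sigma$ are spacelike. Their future unit normal is denoted by $e_0$. A {\bf matter model} consists of
\begin{itemize}
\item an orthogonal representation $W$ and a unitary representation $Q$ of $G$;
\item a smooth equivariant map $Y$ from $W$ to the Hermitian endomorphisms of $Q$;
\item a smooth invariant function $V\colon W\to\R$ and a compact invariant submanifold $\cV\subset W$, the {\bf vacuum manifold}, such that $V$ and $dV$ vanish on $\cV$ and the Hessian of $V$ is positive definite on the normal spaces of $\cV$.
\end{itemize}
The matter fields are a connection $A$ with curvature $F$, a Higgs field $\phi$ with values in the bundle associated to $W$, and a spinor field $\psi$ twisted by the bundle associated to $Q$. All covariant derivatives built from $g$ and $A$ are written $\nabla$. Clifford multiplication satisfies $c_\mu c_\nu+c_\nu c_\mu=-2g_{\mu\nu}$. It is symmetric for the indefinite Hermitian product $\la\cdot,\cdot\ra$ on spinors, and $|\psi|^2:=\la e_0\cdot\psi,\psi\ra$ is positive definite. The Dirac operator is $D=ic^\mu\nabla_\mu$.

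We normalize the cosmological constant to $\Lambda=n(n-1)/2$. The Lagrangian is $\frac12R-\Lambda+L$, where
\[
L=-\tfrac14\la F_{\mu\nu},F^{\mu\nu}\ra-\tfrac12\la\nabla_\mu\phi,\nabla^\mu\phi\ra-V(\phi)+\re\la D\psi-Y(\phi)\psi,\psi\ra .
\]
Its critical points are the solutions of the {\bf Einstein-Yang-Mills-Higgs-Dirac system}
\begin{equation}\label{system}
\begin{aligned}
\cE&:=\Ric-\tfrac12Rg+\Lambda g-T=0,&\qquad \cY_\nu&:=\nabla^\mu F_{\mu\nu}-J_\nu=0,\\
\cH&:=\nabla^\mu\nabla_\mu\phi-V'(\phi)-\la Y'(\phi)\psi,\psi\ra=0,&\cD&:=D\psi-Y(\phi)\psi=0 .
\end{aligned}
\end{equation}
Here primes denote gradients on $W$, and for $\xi\in\mathfrak g$
\begin{align*}
T_{\mu\nu}&=\la F_{\mu\rho},F_\nu{}^\rho\ra+\la\nabla_\mu\phi,\nabla_\nu\phi\ra-\re\la ic_{(\mu}\nabla_{\nu)}\psi,\psi\ra+Lg_{\mu\nu},\\
\la J_\nu,\xi\ra&=\la\nabla_\nu\phi,\xi\phi\ra-\la ic_\nu\xi\psi,\psi\ra .
\end{align*}
For the classical Standard Model, $n=3$, $G=SU(3)\times SU(2)\times U(1)$, $W=\C^2$, and $V$ is a positive multiple of $(|\phi|^2-v^2)^2$, so that $\cV$ is a $3$-sphere. Moreover $Q=Q^+\oplus Q^-$, and $Y(\phi)$ exchanges the summands. The physical fermions are those whose chirality agrees with the grading of $Q$. This condition propagates, because the complementary part of $\psi$ solves the Dirac equation by itself.

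\medskip
The cosmic no-hair conjecture \cite{GH} predicts that expanding universes with $\Lambda>0$ typically become locally indistinguishable from de Sitter space. Wald \cite{Wald} proved this for a large class of homogeneous models under the strong and dominant energy conditions. Without symmetry, the basic question is whether de Sitter space is stable. Friedrich answered it in $3+1$ dimensions for vacuum \cite{F86} and for Yang-Mills fields \cite{F91}, using conformal field equations which are regular at infinity. Anderson \cite{And} treated vacuum in even spacetime dimensions. Mass terms generally destroy the regularity of the conformal equations, see \cite{F15}.

Ringstr\"om \cite{Ring} proved stability in all dimensions $n\geq3$ for a scalar field near a nondegenerate minimum of its potential, and Svedberg \cite{Sved} added a Maxwell field. Liu, Oliynyk and Wang \cite{LOW} extended Friedrich's Yang-Mills theorem to higher dimensions, for trivial bundles. Expansions at the conformal boundary in vacuum are the subject of the recent paper \cite{Lei}.

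Results with spinors concern either a fixed background or $\Lambda=0$. Small solutions of Yang-Mills-Higgs-Dirac systems on Minkowski space were constructed in \cite{CBC}, and nonlinear Dirac fields on de Sitter space in \cite{Yag}. Minkowski space was shown to be stable for the Einstein-Dirac system by Chen \cite{Chen} in the massless case and by LeFloch, Ma and Zhang \cite{LMZ} in the massive case. To our knowledge, the stability of de Sitter space has remained open for the Standard Model, and even for one uncharged massive Dirac field. Three difficulties meet here. The system is not conformally invariant, the vacua form a manifold, and the energy-momentum tensor of a spinor satisfies no energy condition.

\medskip
We solve this problem for every matter model. The conformal metric is not required to satisfy regular equations at infinity. Instead we write the rescaled fields as a solution of a symmetric hyperbolic system in which every spatial derivative carries the conformal factor. High Sobolev norms are allowed to grow exponentially, at a rate independent of their order. Interpolation then makes all spatial derivatives negligible, and decay follows from a Lyapunov function at each point of $\Sigma$. This use of growing high norms is known from the stability theory of big bang singularities \cite{FRS}. The underlying picture of independently evolving homogeneous universes is the long-wavelength approximation of cosmology \cite{Star,SB}.

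\medskip
Section \ref{s:statement} contains the precise results. In Section \ref{s:gauge} we use the invariances of (\ref{system}) to reduce it to a wave system, and we rescale that system. Section \ref{s:proof} proves the main theorem and its two consequences. The estimate for high norms is proved in the appendix.

\section{The notion of attracted profile and the statement of the results}\label{s:statement}

Fix a metric $\hat\gamma$ on $\Sigma$ and a connection $\hat A$ on $P$. They define a covariant derivative $\hn$ and all $C^k$ and $H^s$ norms. We write
\[
g=-N^2dt^2+h_{jk}(dx^j+\beta^jdt)(dx^k+\beta^kdt).
\]
To each $\hat\gamma$-orthonormal frame $(\hat e_j)$ we associate the $g$-orthonormal frame consisting of $e_0$ and $e_j=(\hat\gamma^{-1}h)^{-1/2}\hat e_j$. In this way the spinor fields of all metrics become time-dependent sections of one bundle over $\Sigma$.

An {\bf initial data set} is a smooth tuple $(h,K,A,E,\phi,\pi,\psi)$ on $\Sigma$ satisfying the constraints. Here $K$ stands for the Weingarten map $\nabla e_0$, while $E=F(e_0,\cdot)$ and $\pi=\nabla_{e_0}\phi$. The constraints are $\cE(e_0,\cdot)=0$ and $\cY(e_0)=0$, with $\nabla_{e_0}\psi$ eliminated by the Dirac equation. For $\lambda>0$, the {\bf data at scale $\lambda$} are
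\[
d_\lambda=(\gamma,K,a,q,\phi,\pi,\psi):=\big(\lambda^2h,\,K,\,\lambda(A-\hat A),\,\lambda E,\,\phi,\,\pi,\,\psi\big).
\]
If $d_\lambda$ is bounded and $\lambda$ is small, the fields vary only over distances of order $1/\lambda$, but their amplitudes may be large.

A {\bf profile} is a smooth tuple $d=(\gamma,K,a,q,\phi,\pi,\psi)$ of the same type, not subject to the constraints on $\Sigma$. Its value $d(x)$ defines translation-invariant fields on the vector space $T_x\Sigma$, with flat metric $\gamma(x)$, gauge potential $a(x)$ and electric field $q(x)$.

\begin{definition}\label{d:attracted}
A profile $d$ is {\bf attracted} if the following holds for every $x\in\Sigma$. The value $d(x)$ satisfies the constraints on $T_x\Sigma$, the translation-invariant solution with these data exists for all proper times $\tau\geq0$, and in temporal gauge
\[
|K-\Id|_h+|A|_h+|E|_h+\operatorname{dist}(\phi,\cV)+|\pi|+|\psi|\longrightarrow0\qquad(\tau\to\infty).
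\]
A {\bf de Sitter profile} is a profile $(\gamma,\Id,0,0,\phi,0,0)$ in which $\phi$ takes values in $\cV$.
\end{definition}

Attraction is a condition on ordinary differential equations only. Every de Sitter profile is attracted, since its values generate de Sitter space in flat slicing.

\begin{theorem}[Main theorem]\label{main}
For every $n$ and every matter model there is $\delta>0$ such that the following holds. Let $d^0$ be an attracted profile. Then there are $s\in\mathbb N$ and $\varepsilon>0$ such that every initial data set with
\[
\|d_\lambda-d^0\|_{H^s}<\varepsilon\quad\text{for some }\lambda\in(0,\varepsilon)
\]
extends to a smooth solution of {\rm(\ref{system})} on $[0,\infty)\times\Sigma$. With $\vt:=\lambda e^{-t}$, this solution has the following properties.
\begin{enumerate}
\item All slices are Cauchy hypersurfaces, and all causal geodesics are future complete.
\item The data on $\{t\}\times\Sigma$ at scale $\vt$ converge to a de Sitter profile, $N\to1$ and $\beta/\vt\to0$. The rate is $O(e^{-\delta t})$ in every $C^k(\Sigma)$.
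\item The metric $\vt^2g$ extends continuously to a Lorentzian metric at $\vt=0$, with spacelike boundary. In the frames $(e_0,\dots,e_n)$ we have $T=O(e^{-\delta t})$, and the curvature tensor of $g$ differs from that of de Sitter space by $O(e^{-\delta t})$.
\end{enumerate}
\end{theorem}

Call a smooth solution on $[0,\infty)\times\Sigma$ {\bf future de Sitter-like} if, for some sequences $t_j\to\infty$ and $\lambda_j\to0$, its data on $\{t_j\}\times\Sigma$ at scale $\lambda_j$ converge in $C^\infty$ to a de Sitter profile. This includes the solutions of Theorem \ref{main} and all solutions whose fields extend smoothly to a compact spacelike conformal infinity with $\phi\in\cV$ and $\psi=0$ there.

\begin{theorem}[Stability]\label{stability}
For every future de Sitter-like solution there is $s\in\mathbb N$ such that all initial data sets sufficiently close in $H^s$ to its data have a future de Sitter-like, future causally geodesically complete development. After a finite time this development has the properties listed in Theorem \ref{main}. In particular, de Sitter space, with trivial connection, constant $\phi\in\cV$ and $\psi=0$, is stable in both time directions.
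\end{theorem}

Under the null energy condition, an asymptotically simple globally hyperbolic spacetime with smooth spacelike conformal boundaries in past and future has compact Cauchy hypersurfaces with finite fundamental group \cite{AG}. Spinors can violate this energy condition, and they are known to produce homogeneous bounces \cite{APG,FH}. Theorem \ref{main} yields stable bounces with arbitrary topology.

\begin{theorem}[Complete cosmologies]\label{bounce}
Let $n=3$, and consider the Einstein-Dirac system with two uncharged fields of mass $m>0$, that is, $G=\{1\}$, $W=\{0\}$, $Q=\C^2$ and $Y=m\,\Id$. Let $(\Sigma,\gamma)$ be any closed connected orientable Riemannian $3$-manifold. For every small $\lambda>0$ there is an initial data set with $h=\lambda^{-2}\gamma$ and $K=0$ such that it, and all initial data sets near it, have globally hyperbolic developments which are causally geodesically complete and de Sitter-like in both time directions.
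\end{theorem}

\noindent{\bf Remark 1:} There is no restriction on masses or coupling constants, and $P$ need not be trivial. The fermions are classical commuting fields.

\smallskip
\noindent{\bf Remark 2:} We do not optimize $s$ or $\delta$, and we claim no differentiability of $\vt^2g$ across $\vt=0$. The cosmic no-hair conjecture for arbitrary data is not addressed.

\smallskip
\noindent{\bf Remark 3:} Reverse the time orientation, replace the twisted spinor bundle by its complex conjugate, and replace $c_\mu$ by $-c_\mu$. This preserves both (\ref{system}) and our conventions. Hence all results hold equally towards the past.

\section{Invariances and reduction of the equations}\label{s:gauge}

Squaring the Dirac equation in a wave gauge is the usual route to local existence for Einstein-Dirac systems, see \cite{Chen,LMZ} and, for the geometric Cauchy problem, \cite{MN}. We give the argument for (\ref{system}) because we need the form of the reduced equations.

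\begin{lemma}\label{noether}
There is a real constant $k$ such that $\cE':=\cE-k\re\la\cD,\psi\ra g$ has the following property for arbitrary smooth fields with $\cH=0$.
\begin{enumerate}
\item (Gauge invariance) $\nabla^\nu\cY_\nu$ is a pointwise real-linear expression in $\cD$.
\item (Diffeomorphism invariance) $\nabla^\mu\cE'_{\mu\nu}$ is a pointwise real-linear expression in $\cY$, $\cD$ and $D\cD$.
\end{enumerate}
The coefficients of these expressions depend smoothly on the fields and their first derivatives.
\end{lemma}

\begin{proof}
The action is unchanged by the variation $(\delta A,\delta\phi,\delta\psi)=(-\nabla\xi,\xi\phi,\xi\psi)$. Hence $\la\nabla^\nu\cY_\nu,\xi\ra=-2\re\la\cD,\xi\psi\ra$.

Put $c_{\mu\nu}=\frac12[c_\mu,c_\nu]=c_\mu c_\nu+g_{\mu\nu}$. The horizontally lifted flow of a compactly supported vector field $v$ also preserves the action. It gives
\[
\delta g=\mathrm{Lie}_vg,\qquad\delta A=F(v,\cdot),\qquad\delta\phi=\nabla_v\phi,\qquad\delta\psi=\nabla_v\psi+\tfrac k2(\nabla^\mu v^\nu)c_{\mu\nu}\psi .
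\]
The last expression is the spinorial Lie derivative \cite{Kos,BG}, and $k$ is a universal real constant. Integration by parts yields
\[
\nabla^\mu\cE_{\mu\nu}=-\la\cY^\mu,F_{\nu\mu}\ra-2\re\la\cD,\nabla_\nu\psi\ra+k\nabla^\mu\re\la\cD,c_{\mu\nu}\psi\ra .
\]
Passing to $\cE'$ replaces $c_{\mu\nu}$ by $c_\mu c_\nu$. The only derivative of $\cD$ that remains is $\la c^\mu\nabla_\mu\cD,c_\nu\psi\ra$.
\end{proof}

Let $\hat\Gamma$ be the Levi-Civita connection of $-dt^2+\hat\gamma$, and put $B=A-\hat A$. Given a vector field $f$ and a section $f_0$ of the adjoint bundle, define the {\bf gauge functions}
\[
Z^\mu:=g^{\rho\sigma}(\Gamma^\mu_{\rho\sigma}-\hat\Gamma^\mu_{\rho\sigma})-f^\mu,\qquad z:=\dv_gB+B(Z)-f_0 .
\]
The term $B(Z)$ cancels the Christoffel symbols in $\dv_gB$, so $z$ contains no derivative of $g$. In local coordinates write $\Box_0=g^{\mu\nu}\partial_\mu\partial_\nu$ and $u=(g,A,\phi,\psi)$. We use $\simeq$ for equality up to smooth functions of position, $u$ and $\partial u$.

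\begin{lemma}\label{reduction}
There are constants $k_1,k_2$ such that the {\bf reduced system}
\begin{equation}\label{reduced}
\begin{aligned}
\cE'_{\mu\nu}&=\nabla_{(\mu}Z_{\nu)}-\tfrac12(\dv Z)g_{\mu\nu},&\qquad\cY&=-\nabla z,\\
\cH&=0,&D\cD&=\big(k_1\dv Z+k_2(\nabla^\mu Z^\nu)c_{\mu\nu}\big)\psi
\end{aligned}
\end{equation}
is equivalent to a system of the form $\Box_0u\simeq0$.
\end{lemma}

\begin{proof}
We have $2\Ric_{\mu\nu}\simeq-\Box_0g_{\mu\nu}+2\nabla_{(\mu}Z_{\nu)}$, while $T\simeq0$ and $\cD\simeq0$. So the first equation reads $\Box_0g\simeq0$. Also $\cY+\nabla z\simeq\Box_0A$ and $\cH\simeq\Box_0\phi$.

Let $\omega$ be the spin connection in our frames. By the Lichnerowicz formula, $D\cD\simeq\Box_0\psi+(g^{\mu\nu}\partial_\mu\omega_\nu)\psi+\mathrm{const}\cdot R\psi$. The scalar curvature satisfies $R\simeq-\frac12g^{\rho\sigma}\Box_0g_{\rho\sigma}+\dv Z$. The form $\omega_\nu$ is a constant linear combination of Clifford products with coefficients
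\[
g(e_i,\nabla_\nu e_j)=g_{\rho\sigma}e_i^\rho\,\partial_\nu e_j^\sigma+\tfrac12e_i^\rho e_j^\sigma(\partial_\nu g_{\rho\sigma}+\partial_\sigma g_{\rho\nu}-\partial_\rho g_{\sigma\nu}),\qquad0\leq i,j\leq n.
\]
The frame is a function of position and $g$ alone. Applying $g^{\mu\nu}\partial_\mu$ to the terms with $\partial_\nu e_j$ and $\partial_\nu g_{\rho\sigma}$ therefore produces second derivatives only in the combination $\Box_0g$. For the other two terms,
\[
g^{\mu\nu}\partial_\mu(\partial_\sigma g_{\rho\nu}-\partial_\rho g_{\sigma\nu})\simeq\nabla_\sigma Z_\rho-\nabla_\rho Z_\sigma .
\]
Thus, for suitable $k_1,k_2$, the last equation in (\ref{reduced}) says that $\Box_0\psi$ is $\simeq$ a linear expression in $\Box_0g$. We eliminate $\Box_0g$ by the first equation.
\end{proof}

Since $\grad t=-e_0/N$ and $\grad x^j=(\beta^j/N)e_0+\grad_hx^j$, the conditions $Z=0$ and $z=0$ take the following form, where $\alpha:=B(e_0)$:
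\begin{equation}\label{gauge}
\begin{aligned}
e_0(\log N)&=\tr K-N\,dt(f),\\
e_0(\beta^j/N)+(\tr K)\beta^j/N&=-N^{-1}\dv_h(N\grad_hx^j)-g^{kl}\hat\Gamma^j_{kl}-f^j,\\
\hn_{e_0}\alpha+(\tr K)\alpha&=N^{-1}\dv_h(NB|_{T\Sigma})-f_0 .
\end{aligned}
\end{equation}
Let an initial data set be given, together with initial values of $N>0$, $\beta$ and $\alpha$. Then $K,E,\pi$ determine the time derivatives of $h$, $A|_{T\Sigma}$ and $\phi$. Equations (\ref{gauge}) determine those of $N,\beta,\alpha$, and $\cD=0$ determines that of $\psi$. We always use these Cauchy data for (\ref{reduced}).

\begin{proposition}[Local theory]\label{local}
\leavevmode
\begin{enumerate}
\item[i)] As long as the solution of {\rm(\ref{reduced})} with these Cauchy data exists, $Z$, $z$ and $\cD$ vanish. In particular it solves {\rm(\ref{system})}.
\item[ii)] Two solutions of {\rm(\ref{system})} with the same initial data set are isomorphic near the initial slice.
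\item[iii)] Let a smooth solution on $[0,t_1]\times\Sigma$ be given, and let $s>\frac n2+1$. Initial data sets sufficiently close to its data in $H^{s+2}$ have developments on $[0,t_1]\times\Sigma$ whose data at $t_1$ are as close to its data as we wish in $H^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) On the initial slice $Z$, $z$ and $\cD$ vanish by construction. Contracting the first two equations of (\ref{reduced}) with $e_0$ and using the constraints, we find $\nabla_{e_0}Z=0$ and $\nabla_{e_0}z=0$ there.

Now take the divergences of these two equations. By Lemma \ref{noether} and the last equation of (\ref{reduced}), on compact time intervals
\[
|\nabla^\mu\nabla_\mu Z|+|\nabla^\mu\nabla_\mu z|+|D\cD|\leq C\big(|Z|+|\nabla Z|+|\nabla z|+|\cD|\big).
\]
The basic energy estimates for the wave and Dirac operators give a Gr\"onwall inequality for the $L^2$ norm of $(Z,\nabla Z,z,\nabla z,\cD)$. This norm therefore vanishes.

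ii) For either solution, solve the wave map equation into $(\R\times\Sigma,-dt^2+\hat\gamma)$, with the inclusion of $\{0\}\times\Sigma$ as initial value and $\partial_t$ as normal derivative. Near the slice this gives a diffeomorphism. After applying it we have $Z=0$ for $f=0$, and initially $N=1$, $\beta=0$. A semilinear wave equation likewise gives a gauge transformation, equal to the identity on the slice, after which $z=0$ for $f_0=0$ and initially $\alpha=0$. Both solutions now solve (\ref{reduced}) with the same Cauchy data.

iii) Choose $f$ and $f_0$ so that $Z=z=0$ for the given solution, and use its initial values of $N,\beta,\alpha$. The claim follows from i) and continuous dependence for quasilinear wave systems, as recalled in the appendix.
\end{proof}

For the main theorem we choose
\begin{equation}\label{choice}
f=n\,\partial_t,\qquad f_0=0,\qquad (N,\beta,\alpha)|_{t=0}=(1,0,0).
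\end{equation}
With $\vt=\lambda e^{-t}$ and $0<\lambda\leq1$ we introduce
\[
\gamma=\vt^2h,\qquad b=\beta/\vt,\qquad a=\vt B|_{T\Sigma},\qquad q=\vt E,
\]
\[
w=(N,b,\gamma,\alpha,a,\phi,\psi),\qquad U=(w,\partial_tw,\vt\hn w).
\]
Then $U(t)$ is a section of a fixed vector bundle over $\Sigma$. Let $\cO$ be the open subset of its total space on which $\gamma$ is positive definite and $|b|_\gamma<N$.

\begin{lemma}[Rescaled system]\label{rescaled}
On $\cO$ the reduced system is equivalent to a symmetrizable hyperbolic system
\begin{equation}\label{first}
\partial_tU=\vt\,\mathsf A^j(U)\hn_jU+\Phi(x,\vt,U),
\end{equation}
whose coefficients do not depend on $\lambda$ and are smooth across $\vt=0$. The initial value $U(0)$ is a smooth function of $(x,\lambda,d_\lambda,\lambda\hn d_\lambda)$, also across $\lambda=0$.

For $\lambda=0$, {\rm(\ref{first})} is an ordinary differential equation at each $x$. This equation and its initial value are those of the translation-invariant problem on $T_x\Sigma$, taken in the gauge {\rm(\ref{choice})} and rescaled by $e^{-t}$.
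\end{lemma}

\begin{proof}
Express the covariant equations (\ref{reduced}) in the local frame $\mathsf D_0=\partial_t$, $\mathsf D_j=\vt\hat e_j$. The components of $g$, $B$, $\phi$, $\psi$ are related to $w$ by a diffeomorphism which does not involve $\vt$. The components of $e_0,\dots,e_n$ are functions of $w$ alone.

The remaining ingredients are the structure functions of the frame and the components of $\hat\Gamma$, $\hat A$ and $f$. Each is a constant plus $\vt$ times a smooth function of $x$. For example $[\mathsf D_0,\mathsf D_j]=-\mathsf D_j$ and $[\mathsf D_j,\mathsf D_k]=\vt^2[\hat e_j,\hat e_k]$. Their derivatives along the frame are polynomials in $\vt$ without constant term. The constants are those obtained for flat $\hat\gamma$ and $\hat A=0$. By Lemma \ref{reduction} the system therefore becomes
\[
\partial_t^2w-2\vt b^j\hn_j\partial_tw-\vt^2(N^2\gamma^{jk}-b^jb^k)\hn_j\hn_kw=\Psi(x,\vt,U),
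\]
with $\Psi$ smooth and with the asserted meaning at $\vt=0$. The same reasoning applies to the equations which determine $U(0)$.

Writing $U=(w,\dot w,w')$ and adding the equations $\partial_tw=\dot w$ and $\partial_tw'=\vt\hn\dot w-w'$, we obtain (\ref{first}). The relation $w'=\vt\hn w$ propagates, since the difference of its two sides satisfies $\partial_t(\cdot)=-(\cdot)$. A symmetrizer is $S(U)=\operatorname{diag}(1,1,N^2\gamma^{jk}-b^jb^k)$, which is positive definite on $\cO$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We use (\ref{first}) to estimate high derivatives and the original equations (\ref{system}) to prove decay. In particular, solutions of the reduced system which violate the gauge conditions need not decay. The size of the spatial derivatives is measured by
\[
\zeta(t):=\vt\,\big(1+\|U(t)\|_{C^1}\big).
\]
Let $\Pi$ be the nearest point projection from a tubular neighbourhood of $\cV$ onto $\cV$. Where $\phi$ lies in this neighbourhood, put
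\[
y=\phi-\Pi\phi,\qquad\kappa=K-\Id,\qquad X=(N-1,\,b,\,\alpha,\,\kappa,\,a,\,q,\,y,\,\pi,\,\psi).
\]
This is a smooth function of $(x,\vt,U)$. Pointwise norms of $X$ and its components are taken with respect to $\gamma$.

\begin{lemma}\label{lyapunov}
There are $\delta\in(0,\frac18]$, $\eta_0>0$ and a function $\cL$ comparable to $|X|^2$, all depending only on $n$ and the matter model, with the following property. Let $U$ come from a solution of {\rm(\ref{system})} in the gauge {\rm(\ref{choice})}, or, if $\lambda=0$, from translation-invariant solutions as in Lemma \ref{rescaled}. Let $\cC\subset\cO$ be compact. At each point where $U\in\cC$, $|X|\leq\eta_0$ and $\zeta\leq1$,
\begin{equation}\label{lyap}
\partial_t\cL\leq-4\delta\cL+C_\cC\,\zeta\sqrt{\cL},\qquad|\partial_tw|\leq C_\cC(|X|+\zeta).
\end{equation}
\end{lemma}

\begin{proof}
We write $\approx$ for equality up to an error bounded by $C|X|^2+C_\cC\zeta$, where $C$ depends only on $n$ and the model. By the proof of Lemma \ref{rescaled}, every term containing a spatial derivative or a curvature of $\hat\gamma$ or $\hat A$ is bounded by $C_\cC\zeta$. The other terms are those of the translation-invariant equations. In a $\gamma$-orthonormal basis these terms do not depend on $\gamma$ in any of the equations below, which is why $C$ is independent of $\cC$.

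\smallskip
{\it Gauge variables.} From (\ref{gauge}) and (\ref{choice}),
\[
\partial_tN\approx-n(N-1)+\tr\kappa,\qquad\partial_tb\approx-(n-1)b,\qquad\partial_t\alpha\approx-n\alpha .
\]

{\it Metric.} In the frame $(e_0,\dots,e_n)$, the tensors $F$ and $\nabla\phi$ and the tangential derivatives $\nabla_{e_j}\psi$ are bounded by $C|X|+C_\cC\zeta$. By the Dirac equation so is $\nabla_{e_0}\psi$. Since $V(\phi)=O(|y|^2)$, we obtain $T\approx0$ and hence $\Ric\approx ng$. The evolution equations of the slices are
\[
(\partial_t-\mathrm{Lie}_\beta)h=2NhK,\qquad
(\partial_t-\mathrm{Lie}_\beta)K=N\big(\Ric|_{T\Sigma}-\Ric_h-(\tr K)K\big)+\operatorname{Hess}_hN,
\]
where symmetric forms in the second equation are identified with endomorphisms by $h$. They give
\begin{equation}\label{metric}
\partial_t\gamma=2\gamma(NK-\Id)+O_\cC(\zeta),\qquad\partial_t\kappa\approx-n\kappa-(\tr\kappa)\Id .
\end{equation}

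{\it Yang-Mills field.} Define a symmetric endomorphism $\mathsf M\geq0$ of $\mathfrak g$ by $\la\mathsf M\xi,\xi\ra=|\xi\phi|^2$. The tangential part of $\vt J$ is $\approx\mathsf Ma$. The tangential part of $\vt\nabla^\mu F_{\mu\nu}$ is $\approx-\vt(\partial_tE+(n-2)E)$. Together with the definition of $E$ this gives
\[
\partial_ta\approx-a+q,\qquad\partial_tq\approx-(n-1)q-\mathsf Ma .
\]

{\it Higgs field.} Let $\mathsf H$ be the Hessian of $V$ at $\Pi\phi$, and let $\perp$ denote projection onto the normal space of $\cV$ there. The Hessian annihilates the tangent space, so $\mathsf H\pi^\perp=\mathsf H\pi$. We have $\partial_t\phi\approx\pi-\alpha\phi$, and $\alpha\Pi\phi$ is tangent to $\cV$ by invariance. Therefore
\[
\partial_ty\approx\pi^\perp,\qquad\partial_t\pi\approx-n\pi-\mathsf Hy .
\]

{\it Spinor.} As $Y$ is Hermitian, the current $\la c^\mu\psi,\psi\ra$ is divergence-free. Hence
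\[
\partial_t|\psi|^2=-N(\tr K)|\psi|^2+O_\cC(\zeta|\psi|).
\]
The Dirac equation also gives $|\partial_t\psi|\leq C_\cC(|\psi|+\zeta)$. We have now bounded every component of $\partial_tw$, which proves the second inequality in (\ref{lyap}).

\smallskip
For a small constant $\theta>0$ put $\cL=\cL_1+\cL_2+\cL_3$, where
\begin{align*}
\cL_1&=(N-1)^2+|\kappa|^2+|b|^2+|\alpha|^2+|\psi|^2,\\
\cL_2&=|q|^2+|a|^2+\la\mathsf Ma,a\ra,\\
\cL_3&=|\pi|^2+\la\mathsf Hy,y\ra+2\theta\la y,\pi\ra .
\end{align*}
Since $y$ is normal to $\cV$, we have $\la\mathsf Hy,y\ra\geq c|y|^2$ for some $c>0$. Thus $\cL$ is comparable to $|X|^2$.

The time derivatives of the coefficients $\gamma,\mathsf M,\mathsf H$ are bounded by $C|X|+C_\cC\zeta$. Up to errors bounded by $C|X|^3+C_\cC\zeta|X|$, we therefore get
\begin{align*}
\partial_t\cL_1&=-2n\big((N-1)^2+|\kappa|^2+|\alpha|^2+|\psi|^2\big)-2(n-1)|b|^2+2(N-1)\tr\kappa-2(\tr\kappa)^2,\\
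\partial_t\cL_2&=-2(n-1)|q|^2-2|a|^2-2\la\mathsf Ma,a\ra+2\la a,q\ra,\\
\partial_t\cL_3&=-2n|\pi|^2+2\theta|\pi^\perp|^2-2n\theta\la y,\pi\ra-2\theta\la\mathsf Hy,y\ra .
\end{align*}
The first two right-hand sides are at most $-\cL_1$ and $-\cL_2$. For small $\theta$ the third is at most $-|\pi|^2-\theta\la\mathsf Hy,y\ra$. So their sum is at most $-8\delta\cL$ for some $\delta\in(0,\frac18]$. For small $\eta_0$ the cubic error is at most $4\delta\cL$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}

\medskip
\noindent{\bf Step 1: The limit $\lambda=0$.} Fix $x\in\Sigma$ and consider the translation-invariant solution with data $d^0(x)$. We put it into the gauge (\ref{choice}) by taking $\beta=0$, $\alpha=0$ and solving
\[
\frac{d}{d\tau}\frac1N=n-\frac{\tr K}{N},\qquad N(0)=1,\qquad t=\int_0^\tau\frac{d\tau'}{N}.
\]
The equation is linear in $1/N$ and its solution is positive. As $\tr K\to n$, we have $N\to1$, so $t$ ranges over $[0,\infty)$. By Lemma \ref{rescaled} we obtain a solution $U^0$ of (\ref{first}) with $\lambda=0$ on $[0,\infty)\times\Sigma$. It takes values in $\cO$ and is smooth in $(t,x)$. Moreover $X^0(t,x)\to0$ for each $x$.

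Here $\zeta=0$, so by Lemma \ref{lyapunov} small sublevel sets of $\cL$ are forward invariant. Each $x$ has a neighbourhood whose points have all entered such a set at some common time. By compactness of $\Sigma$,
\[
\sup_\Sigma|X^0(t)|\leq Ce^{-2\delta t}\qquad\text{for large }t.
\]
By (\ref{metric}), the metrics $\gamma^0(t)$ are uniformly equivalent to $\hat\gamma$. For large $t$, the equations express $\partial_tw^0$ as a continuous function of $w^0$ and $X^0$. Hence $U^0$ stays in a compact subset of $\cO$. Choose $r_0>0$ and a compact set $\cC\subset\cO$ containing the fibrewise $r_0$-neighbourhood of the image of $U^0$.

\medskip
\noindent{\bf Step 2: Choice of constants.} Let $C_0\geq1$ be the constant which Theorem \ref{growth} of the appendix associates to $\cC$. Put $k_0=\lfloor n/2\rfloor+2$ and fix an integer $\ell\geq2k_0C_0$. We take $s=\ell+1$ and $\eta=\min(\eta_\ell,r_0)$, with $\eta_\ell$ from Theorem \ref{growth}.

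Let $t_1$ be a large time, to be fixed in Step 3, and put $U_*=U^0(t_1)$. We regard $\vt$ as a further unknown, with $\partial_t\vt=-\vt$, and apply continuous dependence to (\ref{first}). For small $\varepsilon$ the solution $U$ with the given data then exists on $[0,t_1]$, and
\begin{equation}\label{close}
\|U(t_1)-U_*\|_{H^\ell}=o(1),\qquad\zeta(t_1)=O(\lambda)\qquad(\varepsilon\to0).
\end{equation}
By Proposition \ref{local}, $U$ comes from a solution of (\ref{system}) for as long as it exists.

\medskip
\noindent{\bf Step 3: Global existence.} Suppose that on some interval $[t_1,t_2]$
\begin{equation}\label{boot}
\|U(t)-U_*\|_{C^0}\leq\eta,\qquad|X|\leq\eta_0,\qquad\zeta(t)\leq\sqrt\lambda\,e^{-t/2}.
\end{equation}
We may assume $\sqrt\lambda\leq\eta$. For large $t_1$ and small $\varepsilon$, these inequalities hold strictly at $t_1$. We show that they improve by a factor $2$.

The first inequality keeps $U$ in $\cC$. Integrating (\ref{lyap}) at fixed $x$ and using $2\delta\leq\frac14$, we find
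\begin{equation}\label{decay}
|X|+|\partial_tw|+|\vt\hn w|\leq C_1\Big(\sup_\Sigma|X(t_1)|+\sqrt\lambda\Big)e^{-2\delta(t-t_1)} .
\end{equation}
The constant $C_1$ depends on $\cC$ but not on $t_1$ or $t_2$. The last two components of $U_*$ are bounded by $C_\cC|X^0(t_1)|$. Integrating the bound on $\partial_tw$ and using (\ref{close}) therefore gives
\[
\|U(t)-U_*\|_{C^0}+\sup_\Sigma|X(t)|\leq C_2\sup_\Sigma|X^0(t_1)|+o(1),
\]
where $C_2$ is again independent of $t_1$ and $t_2$, and $o(1)$ is uniform in $t_2$. We now fix $t_1$ so that the first term on the right is at most $\frac14\min(\eta,\eta_0)$. For small $\varepsilon$ this improves the first two inequalities in (\ref{boot}).

Theorem \ref{growth} gives $\|U(t)\|_{H^\ell}\leq C_3e^{C_0t}$, with $C_3$ independent of $t_2$ and of small $\varepsilon$. By Sobolev embedding, interpolation and the choice of $\ell$,
\[
\|U(t)\|_{C^1}\leq C\|U(t)\|_{H^{k_0}}\leq C\|U(t)\|_{L^2}^{1-k_0/\ell}\|U(t)\|_{H^\ell}^{k_0/\ell}\leq C_4e^{t/2}.
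\]
Thus $\zeta(t)\leq(1+C_4)\lambda e^{-t/2}$, which improves the third inequality for small $\varepsilon$.

Consequently (\ref{boot}) holds on the whole interval of existence beyond $t_1$. There $U$ remains in $\cC$ and is bounded in $C^1$ on bounded time intervals. By the continuation criterion it exists for all $t\geq0$.

\medskip
\noindent{\bf Step 4: Asymptotics.} By (\ref{decay}), $U(t)$ converges uniformly, and $\zeta(t)\to0$. Let $\ell'$ be any large integer. For $t'$ large, Theorem \ref{growth} applies on $[t',\infty)$ at order $\ell'$, with reference section $U(t')$. Hence $\|U(t)\|_{H^{\ell'}}=O(e^{C_0t})$, with the same $C_0$ for all $\ell'$. By Moser's composition estimate this also holds for $X$.

Interpolating with (\ref{decay}) and taking $\ell'$ large, we get
\[
\|X(t)\|_{C^k}+\|\partial_tw(t)\|_{C^k}=O(e^{-\delta t})\qquad\text{for every }k.
\]
So $\gamma$ and $\phi$ converge at this rate in every $C^k$. The limit of $\gamma$ is positive definite because $U\in\cC$, and the limit of $\phi$ takes values in $\cV$. This proves assertion 2.

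Since
\[
\vt^2g=-N^2d\vt^2+\gamma_{jk}(dx^j-b^jd\vt)(dx^k-b^kd\vt),
\]
the conformal metric extends as claimed. The decay of $T$ and of $\Ric-ng$ follows from the proof of Lemma \ref{lyapunov}. In $h$-orthonormal frames the curvature of $h$ is $O(\vt^2)$ and the derivative of $K$ is $O(\vt)$. The Gauss and Codazzi equations now give the asserted behaviour of the curvature components with at most one index $0$. The components with two such indices are determined by these and by $\Ric$. This proves assertion 3.

\medskip
\noindent{\bf Step 5: Completeness.} Since $\Sigma$ is compact, causal curves have bounded coordinate speed on compact time intervals. So the slices are Cauchy hypersurfaces, and $t\to\infty$ along every future inextendible causal curve.

Consider a future causal geodesic with affine parameter $\sigma$ and velocity $p\,e_0+v$, where $v$ is tangent to the slices and $|v|_h\leq p$. Using $\nabla_{e_0}e_0=\grad_h\log N$, we find
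\[
\frac{dp}{d\sigma}=-h(Kv,v)-p\,v(\log N),\qquad\frac{dt}{d\sigma}=\frac pN .
\]
For large $t$ we have $K\geq0$ and $|dN|_h=O(e^{-t})$. Hence $d\log p/dt\leq Ce^{-t}$, so $p$ is bounded. Therefore $dt/d\sigma$ is bounded and $\sigma\to\infty$.\hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{stability}.} Apply Theorem \ref{main} to the limiting de Sitter profile $d^0$, obtaining $s$ and $\varepsilon$. Choose $j$ such that $\lambda_j<\varepsilon$ and the data of the given solution at time $t_j$ and scale $\lambda_j$ are within $\varepsilon/2$ of $d^0$ in $H^s$.

By Proposition \ref{local} iii), nearby initial data sets in $H^{s+2}$ have developments up to $t_j$ whose final data satisfy the hypothesis of Theorem \ref{main}. By Proposition \ref{local} ii), the solution provided by that theorem attaches smoothly along this slice.

De Sitter space $-d\tau^2+\cosh^2\!\tau\;g_{S^n}$ is future de Sitter-like, with $\lambda_j=1/\cosh\tau_j$. Remark 3 gives the statement about its past.\hfill$\square$

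\bigskip
\noindent{\bf Proof of Theorem \ref{bounce}.} An orientable $3$-manifold is spin. Along $\Sigma$, the untwisted spinor bundle splits orthogonally into the eigenbundles $\mathbb S_\pm$ of $e_0\cdot$ for the eigenvalues $\pm1$. Multiplication by $e_j$, $j\geq1$, exchanges them. If $K=0$, both are parallel along $\Sigma$.

The bundle $\mathbb S_-$ is associated to the standard representation of $\mathrm{Spin}(3)=SU(2)$. It therefore has a parallel antiunitary quaternionic structure $\mathsf J$ commuting with all $e_j\cdot e_k\cdot$. Its real rank is $4>3$, so it has a smooth unit section $\chi$. For small $\lambda$ define
\[
h=\lambda^{-2}\gamma,\qquad K=0,\qquad\psi=\Big(\frac{3-\lambda^2R_\gamma/2}{2m}\Big)^{1/2}(\chi,\mathsf J\chi).
\]

We check the constraints. The Dirac equation reads
\begin{equation}\label{dirac3}
\nabla_{e_0}\psi=e_0\cdot\sum_{j=1}^3e_j\cdot\nabla_{e_j}\psi+im\,e_0\cdot\psi,
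\end{equation}
and it implies $L=0$. As $e_j\cdot\nabla_{e_j}\psi$ has values in $\mathbb S_+$, we get $T(e_0,e_0)=m\la\psi,\psi\ra=-m|\psi|^2$. The Hamiltonian constraint $\frac12R_h-3=T(e_0,e_0)$ thus holds.

In $T(e_0,e_k)$ the mass term drops out by orthogonality. What remains is a real linear combination of the terms $\re\la i\nabla_{e_k}\psi,\psi\ra$ and $\re\la ie_k\cdot e_j\cdot\nabla_{e_j}\psi,\psi\ra$. Applying $\mathsf J$ to a spinor changes the sign of each such term. So the two components of $\psi$ contribute opposite amounts, and the momentum constraint $T(e_0,e_k)=0$ holds.

As $\lambda\to0$, the data $d_\lambda$ converge smoothly to a profile $d^0$ with $K=0$, $e_0\cdot\psi=-\psi$ and $m|\psi|^2=3$. We claim that the translation-invariant solution with data $d^0(x)$ is
\[
g=-d\tau^2+r(\tau)^2\gamma(x),\qquad\psi(\tau)=r^{-3/2}e^{-im\tau}\psi(0),\qquad r^3=\cosh^2(3\tau/2).
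\]
Put $H=\dot r/r=\tanh(3\tau/2)$. For these fields $\nabla_{e_j}\psi=\frac H2e_j\cdot e_0\cdot\psi$, so (\ref{dirac3}) holds. Since $\re\la ie_0\cdot\psi,\psi\ra=0$ and $\mathbb S_+\perp\mathbb S_-$, the only nonzero component of $T$ is $T(e_0,e_0)=-3r^{-3}$. The Einstein equations reduce to
\[
H^2=1-r^{-3},\qquad2\dot H+3H^2=3,
\]
and both are satisfied.

As $\tau\to\pm\infty$ we have $H\to\pm1$ and $\psi\to0$. Hence $d^0$ is attracted for both time orientations. For small $\lambda$, Theorem \ref{main} and Remark 3 apply to our data and to all nearby initial data sets. The two halves fit together by Proposition \ref{local} ii).\hfill$\square$

\section{Appendix: A growth rate independent of the Sobolev order}

We have used the following standard facts on quasilinear symmetrizable hyperbolic systems with smooth coefficients on a closed manifold, see \cite[Ch.~16]{Taylor} and \cite{Kato}. Smooth data with values in the domain of the coefficients have a unique maximal smooth solution. It can be continued as long as it stays in a compact subset of that domain and is bounded in $C^1$. For $\ell>\frac n2+1$, existence on a given compact time interval is an open condition on the data in $H^\ell$, and the solution depends continuously on them in $C^0H^\ell$. A system $\Box_0u\simeq0$ with spacelike slices takes this form in the variables $(u,e_0u,\hn u)$.

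The usual energy estimate bounds $\|U\|_{H^\ell}$ by $e^{C_\ell t}$, with a rate that depends on $\ell$. We need one rate for all $\ell$.

\begin{theorem}\label{growth}
Consider {\rm(\ref{first})} with $0\leq\vt\leq1$, and let $\cC\subset\cO$ be compact. There is $C_0\geq1$, and for every integer $\ell>\frac n2+1$ there is $\eta_\ell\in(0,1)$, such that the following holds. Let $U_*$ be a smooth section, and let $U$ be a smooth solution on $[t_1,t_2]\times\Sigma$ with values in $\cC$ and
\[
\|U(t)-U_*\|_{C^0}\leq\eta_\ell,\qquad\zeta(t)\leq\eta_\ell .
\]
Then
\[
\|U(t)\|_{H^\ell}\leq C_*\big(1+\|U(t_1)\|_{H^\ell}\big)e^{C_0(t-t_1)},
\]
where $C_*$ depends only on $\ell$, $\cC$ and $U_*$.
\end{theorem}

\begin{proof}
Constants $C$ depend only on $\cC$, constants $C_\ell$ also on $\ell$, and constants $C_*$ also on $U_*$. We use the Gagliardo-Nirenberg product inequality \cite[Sec.~13.3]{Taylor}
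\begin{equation}\label{GN}
\big\|\,|\hn^{j_1}v|\cdots|\hn^{j_r}v|\,\big\|_{L^2}\leq C_k\|v\|_{C^0}^{r-1}\|v\|_{H^k},\qquad j_1+\dots+j_r=k .
\end{equation}
Put $\mathcal I=\int_\Sigma\la S(U)\hn^\ell U,\hn^\ell U\ra$. The matrices $S$, $\mathsf A^j$ and $\partial_U\Phi$ do not act on the derivative indices of $\hn^\ell U$. Their operator norms on this tensor are therefore independent of $\ell$. Since $\zeta\leq1$, the equation gives $|\partial_tU|+\vt|\hn U|\leq C$. Differentiating (\ref{first}) $\ell$ times and integrating by parts, we obtain
\begin{equation}\label{energy}
\frac{d\mathcal I}{dt}\leq C\mathcal I+C\sqrt{\mathcal I}\,\Big(\vt\big\|[\hn^\ell,\mathsf A^j\hn_j]U\big\|_{L^2}+\big\|\hn^\ell\big(\Phi(\cdot,\vt,U)\big)\big\|_{L^2}\Big).
\end{equation}
By Moser's commutator estimate, the first term in parentheses is at most $C_\ell\zeta(1+\|U\|_{H^\ell})$.

By the chain rule, $\hn^\ell(\Phi(\cdot,\vt,U))-\partial_U\Phi\,\hn^\ell U$ is a sum of products $\hn^{j_1}U\cdots\hn^{j_r}U$ with coefficients bounded by $C_\ell$. Here $r\geq0$, $1\leq j_i\leq\ell-1$ and $\sum j_i\leq\ell$. Insert $U=U_*+v$ into the differentiated factors and expand.

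A term of total order $\ell$ in $v$ has no factor coming from $U_*$ and has at least two factors. By (\ref{GN}) its norm is at most $C_\ell\eta_\ell\|v\|_{H^\ell}$. Every other term has order at most $\ell-1$ in $v$, and its norm is at most $C_*(1+\|v\|_{H^{\ell-1}})$. The expression in parentheses in (\ref{energy}) is thus bounded by
\[
(C+C_\ell\eta_\ell)\|\hn^\ell U\|_{L^2}+C_*\big(1+\|U\|_{H^{\ell-1}}\big).
\]

Choose $\eta_\ell$ with $C_\ell\eta_\ell\leq1$. As $U$ is bounded in $L^2$, interpolation bounds the last term by $\|\hn^\ell U\|_{L^2}+C_*$, with a new $C_*$. Hence $d\mathcal I/dt\leq2C_0\mathcal I+C_*$, where $C_0$ depends only on $\cC$. Gr\"onwall's inequality completes the proof.
\end{proof}

\end{document}
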